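\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbf P}
\newcommand{\rate}{\mathfrak r}
\newcommand*\diff{\mathop{}\!\mathrm d}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[A short proof of uniform-in-time propagation of chaos]{A short proof of uniform-in-time propagation of chaos for the Kuramoto model on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lin and Parmaksiz recently showed that the empirical measure of the Kuramoto model on a sphere stays close to its mean-field limit for all time, with high probability and at an explicit Wasserstein rate, whenever the initial law has an $L^p$ density, $p>1$, and a nonzero mean. We give a short proof of their theorem. The main simplification is that the contraction factor of the characteristic flow is a positive affine function, which gives exponential synchronization in a few lines. The proof also improves the exponent in the rate and covers some singular initial laws.
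\end{abstract}
\maketitle

\section{Introduction}

We study $n$ particles on the unit sphere $\Sph\subset\R^d$, $d\geq2$, each of which turns toward their average position:
\begin{align}\label{eq:particles}
    \partial_tz_i(t)=\proj_{z_i(t)}M_t^n,
    \qquad M_t^n:=\frac1n\sum_{j=1}^nz_j(t),
    \qquad \proj_xy:=y-\langle x,y\rangle x.
\end{align}
On the circle, these are Kuramoto's oscillators~\cite{Kur75} with equal frequencies. In higher dimensions the system appears in models of swarms~\cite{CGO19} and of self-attention~\cite{GLPR25}.

The limit of \eqref{eq:particles} for large $n$ is the continuity equation
\begin{align}\label{eq:mean-field}
    \partial_t\mu_t+\operatorname{div}_{\Sph}(\mu_t\,\proj_xM_t)=0,
    \qquad M_t:=\int x\diff\mu_t(x).
\end{align}
Its velocity field is Lipschitz, so the classical theory~\cite{Dob79} provides a unique weak solution for each initial probability measure. This solution is $\mu_t=(\phi_t)_\#\mu_0$, where the characteristics $\phi_t(x)$ solve
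\begin{align}\label{eq:characteristics}
    \partial_t\phi_t(x)=\proj_{\phi_t(x)}M_t,\qquad\phi_0(x)=x.
\end{align}
We call any such solution a \emph{Kuramoto flow}. The empirical measure $\mu_t^n:=\frac1n\sum_i\delta_{z_i(t)}$ is one. If the $z_i(0)$ are sampled independently from $\mu_0$, we want to know how far $\mu_t^n$ ever gets from $\mu_t$.

\textbf{Uniform-in-time propagation of chaos.}
The usual Gr\"onwall estimate answers this question only up to times of order $\log n$. On the circle, transport distances contract for data in a short arc~\cite{CCH14}. For more general data on the circle, Morales and Poyato~\cite{MP23} proved exponential relaxation of the mean-field equation and deduced concentration estimates for the particles. On spheres, Frouvelle and Liu~\cite{FL19} showed that atomless data with nonzero mean converge to a Dirac mass, and an exponential rate for $L^2$ densities was obtained in~\cite{CLPR25}.

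Chen, Lin and Parmaksiz~\cite[Theorem~2.3]{CLP26} then bounded the Wasserstein distance between $\mu_t^n$ and $\mu_t$ for all times at once, for every $L^p$ density with nonzero mean. Theirs is the only earlier proof we know. Its longest part establishes a precise synchronization rate for $\mu_t$. That part starts from the convergence theorem of~\cite{FL19}, estimates the $L^p$ norm of the density on a moving antipodal cap, bounds the time needed to travel between two caps, and closes a differential inequality for $|M_t|$.

\textbf{Contributions.}
We replace all four of these steps by one observation: the factor by which $\phi_t$ contracts lengths at $x$ is a positive affine function of $x$. Such a function is comparable to its maximum except near one point, so $\phi_t$ collapses everything outside a small neighborhood of that point. No evolution of densities, moving caps or prior convergence theorem is needed.

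We also shorten the other two dynamical steps. For late times, we follow one characteristic to show that Dirac masses are stable. For early times, we use two scalar inequalities for the average and the largest particle error, which give a better exponent as well. Apart from well-posedness, the only results we quote are McDiarmid's inequality and the Fournier--Guillin bound for independent samples. Both are also used in~\cite{CLP26}.

Several ideas are borrowed. From~\cite{CLP26} we take the plan of splitting time at a multiple of $\log n$, the use of an angular Lyapunov functional at late times, and the concentration argument of the appendix. The affine contraction factor expresses the known fact that $\phi_t$ is a M\"obius transformation; see~\cite{WS94,MMS09} for the circle and~\cite{Loh18,LMS21} for spheres. Up to sign and normalization, the average of its logarithm is the potential of the hyperbolic gradient flow in~\cite{CEM17,LMS21}, which also underlies the conformal barycenter of~\cite{DE86}.

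\textbf{Organization.}
The results are in Section~\ref{sec:results}. Sections~\ref{sec:sync} and~\ref{sec:stability} treat synchronization and the stability of Dirac masses. Section~\ref{sec:chaos} handles early times and assembles the proof, using a sampling lemma from Appendix~\ref{app:sampling}.

\section{Main results}\label{sec:results}

We write $|\cdot|$ for the Euclidean norm and $W_2$ for the Wasserstein distance with cost $|x-y|^2$. The sampling rate in dimension $m$ is
\begin{align*}
    \rate_m(n):=
    \begin{cases}
        n^{-1/2},&m<4,\\
        n^{-1/2}\log(2+n),&m=4,\\
        n^{-2/m},&m>4.
    \end{cases}
\end{align*}

\subsection{Assumptions}

\begin{assumption}\label{a:mean}
The points $z_i(0)$ are independent samples from $\mu_0$, and $R_0:=|M_0|>0$.
\end{assumption}

\begin{assumption}\label{a:potential}
There are $\beta\in(0,1)$ and $K<\infty$ such that
\begin{align*}
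    \int|x-v|^{-\beta}\diff\mu_0(x)\leq K\qquad\text{for all }v\in\Sph.
\end{align*}
\end{assumption}

Assumption~\ref{a:potential} does not require a density. For example, it holds for the uniform measure on a circle in $\mathbb S^2$. Below, $C$ denotes a constant that depends only on $d,\beta,K,R_0$ and may change from line to line.

\subsection{Uniform-in-time propagation of chaos}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{a:mean} and~\ref{a:potential} hold. Let $n\geq2$, $\eta\in(0,1/2)$ and $L:=1+\log(8/\eta)$. Then, with probability at least $1-\eta$,
\begin{align}\label{eq:main}
    \sup_{t\geq0}W_2^2(\mu_t^n,\mu_t)
    \leq C\left[\rate_{d-1}(n)+\left(\frac Ln\right)^{\beta/2}\right].
\end{align}
\end{theorem}

H\"older's inequality turns this into a statement about $L^p$ densities.

\begin{corollary}\label{cor:Lp}
Suppose that Assumption~\ref{a:mean} holds and that $\mu_0$ has a density $f_0\in L^p(\Sph)$, $1<p<\infty$. Put $\gamma_p:=(d-1)(p-1)/p$. For every
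\begin{align}\label{eq:alpha-range}
    0<\alpha<\tfrac12\min\{1,\gamma_p\},
\end{align}
the conclusion of Theorem~\ref{thm:main} holds with $\alpha$ in place of $\beta/2$, and with a constant depending only on $d,p,\alpha,\|f_0\|_{L^p},R_0$. In particular:
\begin{enumerate}
    \item[(i)] For every $\varepsilon\in(0,1/2)$, one may take
    \begin{align*}
        \alpha=\frac{\beta_{p,\varepsilon}}{\beta_{p,\varepsilon}+2},
        \qquad\text{where }\beta_{p,\varepsilon}:=(1-\varepsilon)\min\{2,\gamma_p\}.
    \end{align*}
    \item[(ii)] If $d-1>4/\min\{1,\gamma_p\}$, the right side of \eqref{eq:main} may be replaced by $C(L/n)^{2/(d-1)}$.
\end{enumerate}
\end{corollary}

Part (i) is the main theorem of Chen, Lin and Parmaksiz~\cite[Theorem~2.3]{CLP26}. When $\gamma_p<2$, their exponents stay below $\gamma_p/(\gamma_p+2)$, so the range \eqref{eq:alpha-range} is strictly larger. Part (ii) contains their Corollary~2.4, which reaches the sampling rate when $d-1>2+4/\min\{2,\gamma_p\}$.

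The proof is organized around the fluctuation scale $\kappa=\sqrt{L/n}$ and the time $T=\log(1/\kappa)$. Up to time $T$, the particles stay within $C\kappa^\beta$ of independent mean-field characteristics, on average (Proposition~\ref{prop:finite}). At time $T$, the squared distance from $\mu_T$ to some Dirac mass is also at most $C\kappa^\beta$ (Proposition~\ref{prop:sync}). From then on, neither flow can move far from that Dirac mass (Proposition~\ref{prop:stability}).

\section{Quantitative synchronization}\label{sec:sync}

We begin with some elementary identities, valid for every Kuramoto flow. Let $R_t:=|M_t|$, and let $V_t:=1-R_t^2$ be the variance of $\mu_t$. Since $\partial_tM_t=\int\proj_xM_t\diff\mu_t$, we have
\begin{align}\label{eq:monotone}
    \partial_tR_t^2=2\int|\proj_xM_t|^2\diff\mu_t(x)\geq0.
\end{align}
For $y\in\Sph$, the bias--variance decomposition reads
\begin{align}\label{eq:variance}
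    W_2^2(\mu_t,\delta_y)=\int|x-y|^2\diff\mu_t(x)=V_t+|M_t-y|^2.
\end{align}
For $x,y\in\Sph$ we have $\langle x-y,x\rangle=-\langle x-y,y\rangle=\frac12|x-y|^2$. Therefore, for $M\in\R^d$,
\begin{align}\label{eq:projection}
    \langle x-y,\proj_xM-\proj_yM\rangle=-\tfrac12\langle x+y,M\rangle|x-y|^2.
\end{align}
In particular, any two characteristics $X_t=\phi_t(x)$ and $Y_t=\phi_t(y)$ satisfy
\begin{align}\label{eq:chord}
    \partial_t|X_t-Y_t|^2=-\langle X_t+Y_t,M_t\rangle|X_t-Y_t|^2.
\end{align}

\begin{proposition}\label{prop:sync}
Under Assumptions~\ref{a:mean} and~\ref{a:potential}, for each $t\geq0$ there is a point $y_t\in\Sph$ with
\begin{align*}
    V_t\leq W_2^2(\mu_t,\delta_{y_t})\leq8Ke^{8K/R_0^2}\,e^{-\beta t}.
\end{align*}
\end{proposition}

\begin{proof}
Define the contraction factor $\lambda_t(x):=\exp\int_0^t\langle\phi_s(x),M_s\rangle\diff s$. Integrating \eqref{eq:chord} gives
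\begin{align}\label{eq:conformal}
    |\phi_t(x)-\phi_t(y)|^2=\frac{|x-y|^2}{\lambda_t(x)\lambda_t(y)}.
\end{align}
By \eqref{eq:characteristics},
\begin{align*}
    \partial_t\lambda_t=\langle M_t,\lambda_t\phi_t\rangle,
    \qquad\partial_t(\lambda_t\phi_t)=\lambda_tM_t.
\end{align*}
This is a linear system for the pair $(\lambda_t,\lambda_t\phi_t)$, with initial value $(1,x)$ and coefficients that do not depend on $x$. Hence $\lambda_t$ is an affine function of $x$.

Fix $t$ and write $\lambda_t(x)=c_0+c_1\langle x,v\rangle$ with $v\in\Sph$ and $c_1\geq0$. The maximum of $\lambda_t$ on $\Sph$ is $\Lambda:=\lambda_t(v)$. Since $\lambda_t(-v)>0$,
\begin{align*}
    \lambda_t(x)
    =\frac{1+\langle x,v\rangle}2\,\lambda_t(v)+\frac{1-\langle x,v\rangle}2\,\lambda_t(-v)
    \geq\frac\Lambda4|x+v|^2.
\end{align*}
Set $y_t:=\phi_t(v)$. By \eqref{eq:conformal}, the distance $|\phi_t(x)-y_t|$ is at most $4/(\Lambda|x+v|)$. It is also at most $2$, so
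\begin{align*}
    W_2^2(\mu_t,\delta_{y_t})
    \leq\int2^{2-\beta}\left(\frac4{\Lambda|x+v|}\right)^\beta\diff\mu_0(x)
    \leq8K\Lambda^{-\beta}.
\end{align*}
Moreover, $\log\Lambda\geq\int\log\lambda_t\diff\mu_0=\int_0^tR_s^2\diff s$. Together with \eqref{eq:variance}, this gives
\begin{align}\label{eq:self-improving}
    V_t\leq W_2^2(\mu_t,\delta_{y_t})\leq8K\exp\left(-\beta\int_0^tR_s^2\diff s\right).
\end{align}
We use \eqref{eq:self-improving} twice. Since $R_s\geq R_0$, it shows that $\int_0^\infty V_s\diff s\leq8K/(\beta R_0^2)$. Substituting $R_s^2=1-V_s$ in \eqref{eq:self-improving} then gives the claim.
\end{proof}

\section{Stability near synchronization}\label{sec:stability}

An empirical measure need not synchronize, because an atom can stay opposite to the others forever. The next estimate therefore makes no assumption on the flow. Its proof is a variant of~\cite[Lemma~4.1]{CLP26}, which averages $\theta-\sin\theta$ with $\theta$ the angle to the mean direction. We measure angles from a characteristic instead, and then the average of $\theta$ itself is a Lyapunov functional.

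\begin{proposition}\label{prop:stability}
For every Kuramoto flow, every $y\in\Sph$ and all $t\geq T\geq0$,
\begin{align*}
    W_2(\mu_t,\delta_y)\leq13\,W_2(\mu_T,\delta_y).
\end{align*}
\end{proposition}

\begin{proof}
Equation \eqref{eq:mean-field} is autonomous, so we may take $T=0$. Let $\theta=\theta_t(x)\in[0,\pi]$ be the angle between $X_t=\phi_t(x)$ and $Y_t=\phi_t(y)$, and set
\begin{align*}
    \Theta_t:=\int\theta\diff\mu_0,
    \qquad h_t:=\langle Y_t,M_t\rangle=\int\cos\theta\diff\mu_0\geq1-\Theta_t.
\end{align*}
The velocity $\dot Y_t=\proj_{Y_t}M_t=\int\proj_{Y_t}X_t\diff\mu_0$ is orthogonal to $Y_t$, and
\begin{align}\label{eq:speed}
    M_t=h_tY_t+\dot Y_t,\qquad|\dot Y_t|\leq\int\sin\theta\diff\mu_0.
\end{align}
Since $|X_t-Y_t|^2=2(1-\cos\theta)$, identity \eqref{eq:chord} gives, for $0<\theta<\pi$,
\begin{align*}
    \sin\theta\,\partial_t\theta
    =-(1-\cos\theta)\bigl[h_t(1+\cos\theta)+\langle X_t,\dot Y_t\rangle\bigr].
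\end{align*}
Using $|\langle X_t,\dot Y_t\rangle|\leq|\dot Y_t|\sin\theta$, we obtain
\begin{align*}
    \partial_t\theta\leq-h_t\sin\theta+(1-\cos\theta)|\dot Y_t|.
\end{align*}
For each $x$, this holds for almost every $t$ without restriction on $\theta$. Indeed, $\theta$ is $2$-Lipschitz in $t$, and at the extreme values $0$ and $\pi$ its derivative vanishes whenever it exists. Now integrate against $\mu_0$. As long as $\Theta_t<1/4$ we have $h_t>3/4$, and \eqref{eq:speed} yields
\begin{align}\label{eq:lyapunov}
    \partial_t\Theta_t\leq-h_t|\dot Y_t|+(1-h_t)|\dot Y_t|\leq-\tfrac12|\dot Y_t|.
\end{align}

If $\Theta_0<1/4$, then \eqref{eq:lyapunov} keeps $\Theta_t$ below $1/4$ for all time, and
\begin{align*}
    |M_t-y|\leq|M_t-Y_t|+|Y_t-y|\leq\Theta_t+2(\Theta_0-\Theta_t)\leq2\Theta_0.
\end{align*}
Otherwise $|M_t-y|\leq2\leq8\Theta_0$. An angle is at most $\pi/2$ times its chord, so in both cases $|M_t-y|\leq4\pi W_2(\mu_0,\delta_y)$. Also $V_t\leq V_0\leq W_2^2(\mu_0,\delta_y)$ by \eqref{eq:monotone} and \eqref{eq:variance}. The result follows from \eqref{eq:variance}, since $1+16\pi^2<13^2$.
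\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

From now on, Assumptions~\ref{a:mean} and~\ref{a:potential} are in force. As in the classical coupling method~\cite{Szn91}, we compare $z_i(t)$ with $\bar z_i(t):=\phi_t(z_i(0))$. At each time, these points are independent samples from $\mu_t$. Let $\bar\mu_t^n$ be their empirical measure and $\bar M_t^n$ its mean, and set
\begin{align*}
    \xi_t:=|\bar M_t^n-M_t|,
    \qquad Z:=(1-\beta)\int_0^\infty e^{-(1-\beta)t}\xi_t\diff t.
\end{align*}

\subsection{Finite-time comparison}

Denote the individual, average and largest errors by
\begin{align*}
    D_i(t):=|z_i(t)-\bar z_i(t)|,
    \qquad a_t:=\frac1n\sum_{i=1}^nD_i(t),
    \qquad b_t:=\max_iD_i(t).
\end{align*}
They are Lipschitz in time, vanish at $t=0$, and are at most $2$. The following bound holds for every realization of the initial sample.

\begin{proposition}\label{prop:finite}
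For all $t\geq0$, we have $a_t\leq CZe^{(1-\beta)t}\exp(CZe^t)$.
\end{proposition}

\begin{proof}
We drop the time index, and all differential inequalities are meant almost everywhere. We have
\begin{align*}
    \partial_t(z_i-\bar z_i)=(\proj_{z_i}M-\proj_{\bar z_i}M)+\proj_{z_i}(M^n-M),
    \qquad|M^n-M|\leq a+\xi.
\end{align*}
Thus \eqref{eq:projection} gives
\begin{align}\label{eq:individual}
    \partial_tD_i\leq-g_iD_i+a+\xi,
    \qquad g_i:=\tfrac12\langle z_i+\bar z_i,M\rangle\in[-1,1].
\end{align}
The nonnegative numbers $1-g_i$ have average
$1-\frac12\langle M^n+\bar M^n,M\rangle\leq V+a+\xi$.
Taking first the maximum and then the average in \eqref{eq:individual}, we find
\begin{align}
    \partial_tb&\leq b+a+\xi,\label{eq:b}\\
    \partial_ta&\leq\frac1n\sum_{i=1}^n(1-g_i)D_i+\xi\leq(V+a)b+3\xi.\label{eq:a}
\end{align}

Let $q:=a+b\leq4$. Adding \eqref{eq:b} and \eqref{eq:a} gives $\partial_tq\leq(1+V)q(1+q)+4\xi$. Hence $u:=q/(1+q)$ satisfies the linear inequality $\partial_tu\leq(1+V)u+4\xi$. Since $\int_0^\infty V_s\diff s\leq C$ by Proposition~\ref{prop:sync}, Gr\"onwall's inequality yields
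\begin{align*}
    b_t\leq5u_t\leq C\int_0^te^{t-s}\xi_s\diff s\leq CZe^t.
\end{align*}
Finally, apply Gr\"onwall's inequality to \eqref{eq:a}, using this bound and $V_s\leq Ce^{-\beta s}$:
\[
    a_t\leq\exp\left(\int_0^tb_s\diff s\right)\int_0^t(V_sb_s+3\xi_s)\diff s
    \leq CZe^{(1-\beta)t}\exp(CZe^t).\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa:=\sqrt{L/n}$. Since $W_2\leq2$, we may assume that $\kappa<1$. Put $T:=\log(1/\kappa)$. By Lemma~\ref{lem:sampling}, with probability at least $1-\eta$,
\begin{align}\label{eq:event}
    Z\leq3\kappa
    \quad\text{and}\quad
    W_2^2(\bar\mu_t^n,\mu_t)\leq C\bigl[\rate_{d-1}(n)+(1+t)\kappa\bigr]
    \quad\text{for all }t\geq0.
\end{align}
We work on this event.

For $t\leq T$ we have $Ze^t\leq3$ and $Ze^{(1-\beta)t}\leq3\kappa^\beta$, so Proposition~\ref{prop:finite} gives
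\begin{align*}
    W_2^2(\mu_t^n,\bar\mu_t^n)\leq\frac1n\sum_{i=1}^nD_i(t)^2\leq2a_t\leq C\kappa^\beta.
\end{align*}
As $(1+T)\kappa\leq\kappa^\beta/(1-\beta)$, the triangle inequality shows that
\begin{align}\label{eq:early}
    \sup_{t\leq T}W_2^2(\mu_t^n,\mu_t)\leq C\bigl[\rate_{d-1}(n)+\kappa^\beta\bigr].
\end{align}

Proposition~\ref{prop:sync} provides a point $y$ with $W_2^2(\mu_T,\delta_y)\leq Ce^{-\beta T}=C\kappa^\beta$. For $t\geq T$, apply Proposition~\ref{prop:stability} to both flows:
\begin{align*}
    W_2(\mu_t^n,\mu_t)
    &\leq13\,W_2(\mu_T^n,\delta_y)+13\,W_2(\mu_T,\delta_y)\\
    &\leq13\,W_2(\mu_T^n,\mu_T)+26\,W_2(\mu_T,\delta_y).
\end{align*}
Thus \eqref{eq:early} extends to all $t\geq0$ with a larger constant, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
Let $\beta:=2\alpha<1$ and $p^*:=p/(p-1)$, and let $\sigma$ be surface measure. By H\"older's inequality,
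\begin{align*}
    \int|x-v|^{-\beta}\diff\mu_0(x)
    \leq\|f_0\|_{L^p}\left(\int|x-v|^{-\beta p^*}\diff\sigma(x)\right)^{1/p^*}.
\end{align*}
The right side does not depend on $v$, and it is finite because $\beta p^*<\gamma_pp^*=d-1$. So Theorem~\ref{thm:main} applies.

The exponent in (i) satisfies \eqref{eq:alpha-range}: it is below $1/2$ because $\beta_{p,\varepsilon}<2$, and it is below $\beta_{p,\varepsilon}/2<\gamma_p/2$. In (ii), the exponent $\alpha=2/(d-1)$ satisfies \eqref{eq:alpha-range}, and $d-1>4$ gives $\rate_{d-1}(n)=n^{-\alpha}\leq(L/n)^\alpha$.
\end{proof}

\appendix
\section{Sampling and concentration estimates}\label{app:sampling}

We use two standard facts about independent samples.

\emph{McDiarmid's inequality}~\cite{McD89}. If a function $F$ of $n$ independent variables changes by at most $c/n$ when any one variable is changed, then
\begin{align*}
    \mathbb P(F>\mathbb EF+r)\leq\exp(-2nr^2/c^2)\qquad\text{for all }r>0.
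\end{align*}

\emph{The Fournier--Guillin bound}~\cite[Theorem~1, with $p=2$ and $q=5$]{FG15}. If $\rho$ is a probability measure on the closed ball of radius $\pi$ in $\R^m$, and $\rho^n$ is the empirical measure of $n$ independent samples from $\rho$, then $\mathbb EW_2^2(\rho^n,\rho)\leq C_m\rate_m(n)$, where $C_m$ depends only on $m$.

The same bound holds on $\Sph$ with $m=d-1$. Indeed, the exponential map is a $1$-Lipschitz surjection from this ball onto $\Sph$ and has a Borel right inverse. We can therefore lift the measure and its samples to the ball and push a coupling back down.

The following lemma is a rearrangement of the concentration arguments in~\cite[Proposition~5.2 and Lemma~A.2]{CLP26}.

\begin{lemma}\label{lem:sampling}
Let $L=1+\log(8/\eta)$ and $\kappa=\sqrt{L/n}$. Then \eqref{eq:event} holds with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Independence gives $\mathbb E\xi_t^2=V_t/n\leq\kappa^2$, so $\mathbb EZ\leq\kappa$. For integers $k\geq0$, the variable $F_k:=W_2^2(\bar\mu_k^n,\mu_k)$ satisfies $\mathbb EF_k\leq C\rate_{d-1}(n)$.

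Changing one initial point moves only one atom of $\bar\mu_t^n$. This changes every $\xi_t$, and hence $Z$, by at most $2/n$. It changes $F_k$ by at most $4/n$, since the atom has mass $1/n$ and the transport cost lies in $[0,4]$. By McDiarmid's inequality,
\begin{align*}
    \mathbb P(Z>3\kappa)\leq e^{-2L},
    \qquad
    \mathbb P\bigl(F_k>\mathbb EF_k+4(k+1)\kappa\bigr)\leq e^{-2L(k+1)^2}.
\end{align*}
The sum of all these probabilities is at most $3e^{-2L}\leq\eta$.

For general $t$, let $k:=\lfloor t\rfloor$. The map $\phi_t\circ\phi_k^{-1}$ is $e$-Lipschitz by \eqref{eq:chord}, and it carries $\bar\mu_k^n$ to $\bar\mu_t^n$ and $\mu_k$ to $\mu_t$. Hence $W_2^2(\bar\mu_t^n,\mu_t)\leq e^2F_k$, which completes the proof.
\end{proof}

\end{document}
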